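# A short proof of the Graczyk–Ishi theorem on Riesz measures and Wishart laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Ishi determined when a virtual sum of basic quadratic maps into a homogeneous cone has a Riesz measure. They described this measure, gave the Bartlett decomposition of its Wishart laws, and extended these results to all homogeneous quadratic maps. Their proof quotes the Gindikin–Ishi classification of positive Riesz distributions and the structure theory of real algebraic groups. We give a self-contained proof that uses neither. The hard half of the classification is obtained by adding one independent gamma variable to one diagonal entry of a random matrix.

## 1. Known proofs and what is new

The central result of Graczyk and Ishi [GI] is their Theorem 3.9, with its probabilistic form, Theorem 3.11 (we use the arXiv numbering). Together these are Theorem 1 below. Their extension to arbitrary homogeneous quadratic maps, Proposition 3.10 and Theorem 3.13, is Theorem 2 below. For completeness, Section 5 also proves their general moment formula, Theorem 2.9.

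**Known proofs.** The difficulty in Theorem 1 is to show that no Riesz measure exists when the parameter $\sigma\in\mathbb R^r$ lies outside the Gindikin set $\Xi$. This goes back to Gindikin [G]. Both [GI] and later work such as [GIK] quote it from Ishi [I1, Theorem 6.2]. Ishi's proof works with the analytic continuation of Riesz distributions in $\sigma$ and with the orbit decomposition of the closed cone. The treatment by Boutouria and Hassairi [BH] also uses an orbit decomposition and Schwartz distributions.

Elementary proofs are known for symmetric cones with $\sigma_1=\dots=\sigma_r$. The argument of Shanbhag [Sh] and Casalis–Letac [CL], as presented in [So, Appendix A], combines the Cayley differential identity with convolution. Sokal [So] uses analytic continuation and local integrability, and asks whether his approach can handle several parameters or non-symmetric cones.

For Theorem 2, [GI] use the algebraicity of the symmetry group of the map, the simple transitivity of its Iwasawa subgroups, and the conjugacy of Iwasawa subgroups.

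**What is new.** The theorems are known. The contribution is two arguments, which I have not found in the literature.

1. Non-existence is deduced directly from existence, for all homogeneous cones and all parameters (Section 3, Step 3). The argument needs no distributions, analytic continuation, differential identities, classification of orbits or uniqueness of invariant measures.
2. Theorem 2 is reduced to Theorem 1 by a compactness argument applied to a single polynomial (Section 4). No algebraic group theory is needed.

Here is the first argument in the smallest case. Suppose a random positive semidefinite $2\times2$ matrix $Y$ satisfies $\mathbb E e^{-\operatorname{tr}(aY)}=\det(I+a)^{-p}$ with $0<p<\frac12$. Add to $y_{22}$ an independent gamma variable $\xi$ of shape $\frac12-p$. The new matrix has the same Laplace transform as $xx^\top$, where $x_1^2$ is gamma of shape $p$ and $x_2$ is an independent $N(0,\frac12)$ variable. So it is singular and $y_{11}>0$. Hence $\det Y=-\xi y_{11}<0$, a contradiction.

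The existence half is the classical computation of Bartlett [B], as in [I1, GI], and we include it in full. Beyond linear algebra and calculus, the proofs use one standard fact: *a positive measure is determined by its Laplace transform on any nonempty open set where that transform is finite.*

## 2. Setting and statements

### Quadratic maps

Let $\Omega$ be an open convex cone in a finite-dimensional real vector space, with $\overline\Omega\cap-\overline\Omega=\{0\}$. Its dual $\Omega^*$ is the open cone of linear forms that are positive on $\overline\Omega\setminus\{0\}$.

A quadratic map $q$ on $\mathbb R^m$ is *$\Omega$-positive* if $q(x)\in\overline\Omega\setminus\{0\}$ for $x\neq0$. Define the symmetric matrix $\phi_q(\eta)$ by $x^\top\phi_q(\eta)x=\eta(q(x))$. The *Riesz measure* $\mu_q$ is the image of Lebesgue measure under $q$. Its Laplace transform is
$$
L_q(\eta)=\int e^{-\eta(q(x))}\,dx=\pi^{m/2}\det\phi_q(\eta)^{-1/2}\qquad(\eta\in\Omega^*).\tag{1}
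$$

A *virtual* quadratic map is a formal sum $q=\bigoplus_j q_j^{\oplus s_j}$ of $\Omega$-positive maps, with $s_j\in\mathbb R$. Put $L_q=\prod_jL_{q_j}^{s_j}$. Its Riesz measure $\mu_q$, if it exists, is the positive measure on $\overline\Omega$ with $\int e^{-\eta}d\mu_q=L_q(\eta)$ on $\Omega^*$. The *Wishart laws* are
$$
\gamma_{q,\eta}=L_q(\eta)^{-1}e^{-\eta}\mu_q\qquad(\eta\in\Omega^*).
$$
The parameter used in [GI] is $\theta=-\eta$.

### The cone

Fix positive integers $n_1,\dots,n_r$ and subspaces $V_{lk}\subset\operatorname{Mat}(n_l,n_k;\mathbb R)$, $1\le k<l\le r$, of dimensions $n_{lk}$. Assume:

- (V1) $V_{lk}V_{kj}\subset V_{lj}$ for $j<k<l$;
- (V2) $V_{lj}V_{kj}^\top\subset V_{lk}$ for $j<k<l$;
- (V3) for $A\in V_{lk}$, the matrix $AA^\top$ is scalar. We write $AA^\top=\|A\|^2I_{n_l}$.

Let $\mathcal T$ be the space of block lower triangular matrices $X$ with $X_{ii}=x_{ii}I_{n_i}$ and $X_{li}\in V_{li}$ for $l>i$. Put
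$$
H=\{T\in\mathcal T:\text{all }t_{ii}>0\},\qquad Z=\{X+X^\top:X\in\mathcal T\},
$$
and let $P$ be the cone of positive definite matrices in $Z$. Its closure consists of the positive semidefinite matrices in $Z$. This is the setting in which [GI] state their theorems. Every homogeneous cone is linearly isomorphic to such a $P$ [I2, Theorem D]; our proofs do not use this fact.

By (V1), $\mathcal T$ is an algebra. So $H$ is a group, since $T^{-1}$ is a polynomial in $T$. By (V2) and (V3), $XX^\top\in Z$ for $X\in\mathcal T$. Polarizing gives $(TX)T^\top+T(TX)^\top\in Z$. Hence $H$ acts on $Z$, preserving $P$, by
$$
\rho(T)y=TyT^\top.
$$

For $y\in Z$ with diagonal blocks $y_{ii}I_{n_i}$, for $T\in H$ and for $\sigma\in\mathbb R^r$, write
$$
\ell(y)=\sum_i y_{ii},\qquad \ell_T=\ell\circ\rho(T),\qquad \chi_\sigma(T)=\prod_i t_{ii}^{2\sigma_i},\qquad |\sigma|=\sum_i\sigma_i .
$$
We show below that $P^*=\{\ell_T:T\in H\}$. Lebesgue and Gaussian measures on subspaces of $\mathcal T$ refer to the Euclidean norm
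$$
\|X\|^2=\ell(XX^\top)=\sum_i x_{ii}^2+\sum_{l>i}\|X_{li}\|^2 .
$$
Note that $\ell_T(XX^\top)=\|TX\|^2$.

Let $E_i$ have $i$-th diagonal block $I_{n_i}$ and all other blocks zero. The *basic quadratic map* $q^i$ is $X\mapsto XX^\top$ on the $i$-th block column $\mathcal TE_i$. That space has dimension $|\mathbf m_i|$, where
$$
\mathbf m_i=(0,\dots,0,1,n_{i+1,i},\dots,n_{ri}).
$$

Let $R_\sigma$ denote the positive measure on $\overline P$, if there is one, such that
$$
\int e^{-\ell_T}\,dR_\sigma=\chi_{-\sigma}(T)\qquad(T\in H).\tag{2}
$$
This is the Laplace transform that defines the Gindikin–Riesz distribution. Thus "$R_\sigma$ exists" means that this distribution is a positive measure.

### The Gindikin set

Given $\sigma\in\mathbb R^r$, define $u_1,\dots,u_r$ successively by
$$
u_k=\sigma_k-\frac12\sum_{i<k,\ u_i>0}n_{ki}.\tag{3}
$$
Let $\Xi$ be the set of $\sigma$ for which all $u_k\ge0$. Put $\varepsilon_i=1$ if $u_i>0$, and $\varepsilon_i=0$ otherwise. Then $\Xi$ consists of the sums
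$$
\sum_{i:\,\varepsilon_i=1}\bigl(0,\dots,0,u_i,\tfrac12n_{i+1,i},\dots,\tfrac12n_{ri}\bigr),\qquad \varepsilon\in\{0,1\}^r,\ u_i>0,
$$
which is the description at the end of [GI, §3.5].

For $\sigma\in\Xi$ put $E_\varepsilon=\sum\varepsilon_iE_i$ and $\mathcal O_\varepsilon=\rho(H)E_\varepsilon$. The set $HE_\varepsilon$ consists of the $X\in\mathcal T$ that have $x_{ii}>0$ when $\varepsilon_i=1$, and zero $i$-th block column when $\varepsilon_i=0$. The *standard quadratic map* $X\mapsto XX^\top$ sends it onto $\mathcal O_\varepsilon$. On $HE_\varepsilon$ define
$$
M_u(dX)=\prod_{i:\,\varepsilon_i=1}\left(\frac{2x_{ii}^{2u_i-1}\,dx_{ii}}{\Gamma(u_i)}\prod_{l>i}\frac{dX_{li}}{\pi^{n_{li}/2}}\right).
$$
For $u=0$ this is the unit mass at $0$.

Let $B$ be the random element of $HE_\varepsilon$ with the following independent entries, for $\varepsilon_i=1$ and $l>i$: the variable $b_{ii}^2$ is chi-square with $2u_i$ degrees of freedom, and $B_{li}$ is standard Gaussian in $V_{li}$. Equivalently, $B/\sqrt2$ has law $e^{-\|X\|^2}M_u(dX)$.

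### The theorems

**Theorem 1.** *Let $s\in\mathbb R^r$, $q=\bigoplus_i(q^i)^{\oplus s_i}$ and $\sigma=\frac12\sum_i s_i\mathbf m_i$. Then*
$$
\mu_q\text{ exists}\iff R_\sigma\text{ exists}\iff\sigma\in\Xi .
$$
*In that case:*

- *$\mu_q=\pi^{|\sigma|}R_\sigma$, and $R_\sigma$ is the image of $M_u$ under $X\mapsto XX^\top$;*
- *for $T\in H$, the Wishart law $\gamma_{q,\ell_T}$ is the law of $\frac12\rho(T)^{-1}(BB^\top)$;*
- *all these measures are carried by $\mathcal O_\varepsilon$.*

The $\mathbf m_i$ form a basis of $\mathbb R^r$, so every $\sigma$ occurs. Theorem 1 therefore contains the Gindikin–Ishi classification.

Let $G=\{g\in GL(Z):gP=P\}$. A $P$-positive quadratic map $q:\mathbb R^m\to Z$ is *homogeneous* if the group
$$
G_q=\{g\in G:\ g\circ q=q\circ b\text{ for some }b\in GL(m,\mathbb R)\}
$$
is transitive on $P$.

**Theorem 2.** *Let $q:\mathbb R^m\to Z$ be homogeneous, let $\eta\in P^*$, and put $C=\det\phi_q(\eta)$. There are $g\in G$ and $\mathbf a\in\mathbb Z_{\ge0}^r$ with $|\mathbf a|=m$ such that*
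$$
\eta\circ g=\ell,\qquad \det\phi_q(\ell_T\circ g^{-1})=C\chi_{\mathbf a}(T)\quad(T\in H).\tag{4}
$$
*For $s\in\mathbb R$, the Riesz measure of $q^{\oplus s}$ exists if and only if $\sigma=s\mathbf a/2$ lies in $\Xi$. It is then the image of $C^{-s/2}\pi^{sm/2}R_\sigma$ under $g$, and $\gamma_{q^{\oplus s},\eta}$ is the law of $\frac12g(BB^\top)$.*

## 3. Proof of Theorem 1

### Step 1. The Laplace transform

We first check that $P^*=\{\ell_T:T\in H\}$. This fact is due to Vinberg [V2]; we use the familiar maximum-likelihood argument.

A nonzero positive semidefinite matrix has nonnegative diagonal entries, not all zero. So $\ell$, and hence each $\ell_T$, lies in $P^*$. Conversely, let $\eta\in P^*$. The quadratic form $\eta(XX^\top)$ is positive definite on $\mathcal T$. Therefore $\eta(XX^\top)-2\sum\log x_{ii}$ attains a minimum on $H$, say at $S$. Differentiating along $h\mapsto S(I+hA)$, $A\in\mathcal T$, at $h=0$ gives
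$$
\eta\bigl(S(A+A^\top)S^\top\bigr)=2\sum_i a_{ii}=\ell(A+A^\top).
$$
Thus $\eta=\ell_{S^{-1}}$.

Next, $(TX)_{li}=t_{ll}X_{li}+\sum_{k<l}T_{lk}X_{ki}$. So $X\mapsto TX$ is a triangular linear map of $\mathcal TE_i$, with determinant
$$
t_{ii}\prod_{l>i}t_{ll}^{n_{li}}=\chi_{\mathbf m_i/2}(T).\tag{5}
$$
It follows that
$$
L_{q^i}(\ell_T)=\int_{\mathcal TE_i}e^{-\|TX\|^2}dX=\pi^{|\mathbf m_i|/2}\chi_{-\mathbf m_i/2}(T),
$$
and hence $L_q(\ell_T)=\pi^{|\sigma|}\chi_{-\sigma}(T)$. So $\mu_q$ exists exactly when $R_\sigma$ does, and then $\mu_q=\pi^{|\sigma|}R_\sigma$.

### Step 2. Existence and the Bartlett decomposition

Let $\sigma\in\Xi$ and $T\in H$. The substitution $X\mapsto TX$ preserves $HE_\varepsilon$ and multiplies $x_{ii}$ by $t_{ii}$. By (5) and (3), it multiplies $M_u(dX)$ by
$$
\prod_{i:\,\varepsilon_i=1}\Bigl(t_{ii}^{2u_i}\prod_{l>i}t_{ll}^{n_{li}}\Bigr)=\chi_\sigma(T).
$$
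Therefore $T^{-1}B/\sqrt2$ has law $\chi_\sigma(T)e^{-\|TX\|^2}M_u(dX)$.

Let $R$ be the image of $M_u$ under $X\mapsto XX^\top$. It is carried by $\mathcal O_\varepsilon$, which is Borel because it is a countable union of compact sets. Taking images, we find that
$$
\tfrac12\rho(T)^{-1}(BB^\top)\quad\text{has law}\quad\chi_\sigma(T)\,e^{-\ell_T}R .
$$
This law has total mass one, which is (2). So $R=R_\sigma$, and the displayed law is $\gamma_{q,\ell_T}$.

### Step 3. Non-existence outside $\Xi$

Say that a random element $Y$ of $Z$ has *type* $\sigma$ if
$$
\mathbb E\,e^{\ell(Y)-\ell_T(Y)}=\chi_{-\sigma}(T)\qquad(T\in H).\tag{6}
$$
Types add under independent sums. The type determines the law, because the forms $\ell-\ell_T$ fill an open set by Step 1.

Suppose that $R_\sigma$ exists and $\sigma\notin\Xi$. By (2), $e^{-\ell}R_\sigma$ is the law of a positive semidefinite random matrix $Y$ of type $\sigma$. Let $k$ be the first index with $u_k<0$.

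*We may assume $k=r$.* Indeed, the spaces $V_{li}$ with $l\le k$ satisfy (V1)–(V3). Take $T=\operatorname{diag}(T',I)$ in (6), with $T'$ in the triangular group of this smaller system. The last $r-k$ diagonal blocks of $Y$ and $TYT^\top$ agree, so they cancel in the exponent. Hence the leading $k\times k$ block corner of $Y$ has type $(\sigma_1,\dots,\sigma_k)$. It is positive semidefinite, and $u_1,\dots,u_k$ are unchanged.

Now let $\xi>0$ be a gamma variable of shape $-u_r$ and scale $1$, independent of $Y$. Since $T\in H$ is lower triangular,
$$
\rho(T)E_r=t_{rr}^2E_r .\tag{7}
$$
Also $\mathbb Ee^{(1-t^2)\xi}=t^{2u_r}$ for $t>0$. So $\xi E_r$ has type $(0,\dots,0,-u_r)$, and $Y+\xi E_r$ has type
$$
\sigma'=(\sigma_1,\dots,\sigma_{r-1},\sigma_r-u_r).
$$
The recursion (3) for $\sigma'$ gives $(u_1,\dots,u_{r-1},0)$. Thus $\sigma'\in\Xi$, with $\varepsilon_r=0$. By Step 2 and uniqueness, $Y+\xi E_r$ has law $e^{-\ell}R_{\sigma'}$, so it lies in $\mathcal O_\varepsilon$ almost surely.

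Fix such an outcome, and write $Y+\xi E_r=\rho(T)E_\varepsilon$ with $T\in H$. By (7),
$$
\rho(T)^{-1}Y=E_\varepsilon-\xi\,t_{rr}^{-2}E_r .
$$
The left side is positive semidefinite. The last diagonal entry of the right side is negative. This contradiction proves Theorem 1. ∎

## 4. Proof of Theorem 2

Call a continuous representation of $G$ on a finite-dimensional real space $U$ *$H$-triangular* if $U$ has a basis $e_1,\dots,e_d$ such that
$$
\rho(T)e_j\in\lambda_j(T)e_j+U_{j-1},\qquad\lambda_j(T)>0\qquad(T\in H),
$$
where $U_j=\operatorname{span}(e_1,\dots,e_j)$. The idea of the next lemma is that of Vinberg's real version of the Borel fixed point theorem [V1]. We prove directly what we need.

**Lemma.** *Let $U$ be $H$-triangular and let $0\ne p\in U$. Suppose that a subgroup of $G$ that is transitive on $P$ preserves the ray $\mathbb R_{>0}p$. Then the orbit $Gp$ contains a common eigenvector of $\rho(H)$.*

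*Proof.* The stabilizer $K\subset G$ of the identity matrix $I$ is a closed subgroup of $GL(Z)$. It preserves the nonempty bounded open set $P\cap(I-P)$, so it is compact. Given $g\in G$, choose $h$ in the transitive subgroup with $hg^{-1}I=I$; then $g\in Kh$. Hence the $G$-invariant set $D=\mathbb R_{>0}\,Gp$ equals $\mathbb R_{>0}\,Kp$.

Let $j$ be the least index such that $D$ meets $U_j$, and let $c$ be the $j$-th coordinate. By minimality, $c$ has no zero on the compact set $Kp\cap U_j$. So, for any norm on $U$, the ratio $\|f\|/|c(f)|$ is bounded on $D\cap U_j$.

Take $f\in Gp\cap U_j$ and $T\in H$. On $U_j$, the operator $A=\lambda_j(T)^{-1}\rho(T)$ and its inverse preserve both $D\cap U_j$ and $c$. So $(A^nf)_{n\in\mathbb Z}$ is bounded. Every eigenvalue $\lambda$ of $A$ is positive, and the component of $A^nf$ in the generalized $\lambda$-eigenspace is $\lambda^n$ times a polynomial in $n$. Such a sequence is bounded on $\mathbb Z$ only if it is constant. Hence $Af=f$. ∎

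*Proof of Theorem 2.* The $(l,k)$ block of $TyT^\top$ is $t_{ll}t_{kk}$ times that of $y$, plus terms involving the blocks $(a,b)$ of $y$ with $a+b<l+k$. So $Z$ is $H$-triangular: take a basis $z_1,z_2,\dots$ adapted to the blocks and ordered by decreasing $l+k$.

Let $U=\operatorname{Sym}^mZ$ be the space of homogeneous polynomials of degree $m$ on $Z^*$, with the action $(gf)(\zeta)=f(\zeta\circ g)$. It is also $H$-triangular: order the monomials $z_{i_1}\cdots z_{i_m}$ by increasing $i_1+\dots+i_m$. Each $\lambda_j(T)$ is a monomial in $t_{11},\dots,t_{rr}$.

Put $p=\det\phi_q\in U$. If $h\circ q=q\circ b$, then $\phi_q(\zeta\circ h)=b^\top\phi_q(\zeta)b$, so $hp=(\det b)^2p$. Thus $G_q$ preserves the ray of $p$. By the Lemma, $g_1^{-1}p$ is a common eigenvector of $\rho(H)$ for some $g_1\in G$.

By Step 1, $\eta\circ g_1=\ell_S$ for some $S\in H$. Put $g=g_1\rho(S)^{-1}$. Then $\eta\circ g=\ell$, and $f=g^{-1}p$ is a multiple of $g_1^{-1}p$. Its eigenvalue is one of the monomials $\lambda_j(T)$, which we write as $\chi_{\mathbf a}(T)$. Therefore
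$$
p(\ell_T\circ g^{-1})=(\rho(T)f)(\ell)=\chi_{\mathbf a}(T)f(\ell)=C\chi_{\mathbf a}(T),
$$
which is (4). For diagonal $T$ we have $\ell_T(y)=\sum t_{ii}^2y_{ii}$, so the left side is a homogeneous polynomial of degree $m$ in the $t_{ii}^2$. Hence $\mathbf a\in\mathbb Z_{\ge0}^r$ and $|\mathbf a|=m$.

By (1) and (4),
$$
L_q(\ell_T\circ g^{-1})^s=C^{-s/2}\pi^{sm/2}\chi_{-\sigma}(T).
$$
The forms $\ell_T\circ g^{-1}$ exhaust $P^*$. So a measure is the Riesz measure of $q^{\oplus s}$ exactly when its image under $g^{-1}$ is $C^{-s/2}\pi^{sm/2}R_\sigma$. By Theorem 1, such a measure exists exactly when $\sigma\in\Xi$. Since $\eta\circ g=\ell$, the law $\gamma_{q^{\oplus s},\eta}$ is then the image under $g$ of $e^{-\ell}R_\sigma$, which is the law of $\frac12BB^\top$. ∎

**Several maps.** The end of [GI, §3.6] treats $\bigoplus_jq_j^{\oplus s_j}$ when $\bigcap_jG_{q_j}$ is transitive on $P$. For this, apply the Lemma to the tensor product of the polynomials $\det\phi_{q_j}$. Tensor products of $H$-triangular representations are $H$-triangular, and a nonzero pure tensor determines the lines of its factors. So a single $g$ gives (4) for every $q_j$, with data $C_j,\mathbf a_j$. The last paragraph of the proof then applies with $\sigma=\frac12\sum_js_j\mathbf a_j$ and the constant $\pi^{|\sigma|}\prod_jC_j^{-s_j/2}$.

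## 5. The moment formula

Here $\Omega$ need not be homogeneous. In [GI] the following formula is first proved for true quadratic maps, and then extended by cumulants, polarization and polynomial interpolation. The induction of Graczyk, Letac and Massam [GLM] applies directly to virtual maps, so that extension is unnecessary.

**Theorem 3.** *Suppose that $q=\bigoplus_iq_i^{\oplus s_i}$ has a Riesz measure, and let $Y$ have law $\gamma_{q,\eta}$. For linear forms $\eta_1,\dots,\eta_n$ put $A_{ij}=\phi_{q_i}(\eta)^{-1}\phi_{q_i}(\eta_j)$. For a cycle $c=(j_1\,\dots\,j_p)$ put*
$$
w(c)=\tfrac12\sum_is_i\operatorname{tr}(A_{ij_1}\cdots A_{ij_p}).
$$
*Then*
$$
\mathbb E\prod_{j=1}^n\eta_j(Y)=\sum_{\tau\in\mathfrak S_n}\ \prod_{c\text{ a cycle of }\tau}w(c).
$$

*Proof.* Let $D_k$ denote differentiation with respect to $\eta$ in the direction $-\eta_k$. The left side is $L_q^{-1}D_n\cdots D_1L_q$. From (1) and the derivatives of the determinant and the inverse,
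$$
D_kL_q=w((k))\,L_q,\qquad D_kA_{ij}=A_{ik}A_{ij}.
$$
Apply $D_k$ to the term $L_q\prod_cw(c)$ of a permutation in $\mathfrak S_{k-1}$. By the product rule, we get one term in which $k$ is added as a fixed point, and one for each way of inserting $k$ into an existing cycle. Every permutation in $\mathfrak S_k$ arises exactly once in this way. Induction on $k$ finishes the proof. ∎
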